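# Randomized benchmarking of non-Clifford gates with linear overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized benchmarking over the CNOT-dihedral group reaches gates in the $k$th level of the Clifford hierarchy with $O(n^k)$ gates per step. For multiply controlled phase gates, the best known twirling groups require exponentially large circuits. We give a procedure that uses at most $2n-2$ auxiliary CNOT gates per step and no recovery gate. It applies to every $n$-qubit gate that maps computational basis states to efficiently computable product states, including all CNOT-dihedral circuits, multiply controlled phases, reversible arithmetic and the quantum Fourier transform. For arbitrary gate, preparation and measurement errors, the signal is exactly one exponential, whose rate gives the infidelity to relative accuracy $2^{-n}$. We show that linear overhead is necessary for such a decay. For permutation and phase circuits all auxiliary gates are Clifford, and an infidelity $\eta$ in the auxiliary CNOT circuits causes a relative systematic error of at most $16\eta$.

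---

Quantum algorithms spend much of their effort in non-Clifford subroutines such as adders, phase oracles and Fourier transforms. One would like to measure the error rate of such a subroutine as a whole, separately from state preparation and measurement (SPAM) errors. Randomized benchmarking (RB) [1] achieves this for Clifford gates by running random sequences of group elements and fitting a decay.

Cross, Magesan, Bishop, Smolin and Gambetta [2], extending dihedral benchmarking [3], showed that RB also scales over the groups $G_m$ generated by CNOT, $X$ and $\mathrm{diag}(1,e^{2\pi i/m})$, provided that $m=2^k$ with $k$ fixed. A random element takes $O(n^k)$ gates, and for odd $m\ge3$ its description is exponentially long. Liu, Xie, Xu and Ma [4] found the smallest twirling groups of monomial matrices for multiply controlled phase gates. For $C^{n-1}Z$ their elements still take $\Omega(2^n)$ bits to specify, and the authors asked whether local twirling could suffice. Ye, Liu and Ma [5] use only Pauli twirls, but they assume $U^2=I$ and obtain a lower bound on the fidelity from Pauli transfer matrix entries that can be exponentially small. Mirror circuits [6] give an approximate fidelity for any circuit, at the price of also running its inverse. Channel spectrum benchmarking [7] needs the eigenvectors of the gate and relies on first-order perturbation theory.

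In this Letter we obtain an exact decay with $O(n)$ auxiliary gates per step, whatever the phase angles or the level of the gate. We follow a single coherence $|x\rangle\langle y|$ through the gate and convert it to the coherence of a GHZ state, which single-qubit phase gates can isolate. The target gate then need not normalize any twirling group, so the obstruction of [4] does not apply.

Several ingredients come from earlier work. Computing the fidelity from random two-state coherences is the idea of [7]. Projection by weighted random gates comes from character RB [8], and is applied between successive gates, in the Pauli basis, in [9]. Selecting a GHZ coherence by phase rotations is the method of multiple quantum coherences [10]. Fan-out gates have been used to estimate the fidelity of phase states [11], and product states to test the Fourier transform on a basis [12].

Let $n\ge2$ and $d=2^n$. We call $U$ a *product-basis gate* if $U|x\rangle$ is a product state for each $x\in\{0,1\}^n$, and we assume that this state and its phase can be computed from $x$. The gate is *monomial* if
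$$U|x\rangle=e^{i\theta(x)}|\pi x\rangle \tag{1}$$
for a permutation $\pi$. Every circuit of $X$, CNOT, Toffoli and diagonal gates is monomial, and Eq. (1) is evaluated gate by gate. This covers $G_m$ for all $m$, as well as the groups with multiply controlled NOT gates mentioned in [2]. A monomial circuit followed by a Fourier transform is a product-basis gate. So are IQP circuits and Shor's order-finding circuit, once a layer of Hadamard gates is prefixed to cancel their first layer.

Noise is Markovian, time independent and without leakage. The device implements $\mathcal U\circ\Lambda$, where $\mathcal U$ is conjugation by $U$ and $\Lambda$ is an arbitrary channel. Define
$$\lambda_{xy}=\langle x|\Lambda(|x\rangle\langle y|)|y\rangle,\qquad \alpha=\mathbb E_{x\ne y}\lambda_{xy},\qquad p=\mathbb E_x\lambda_{xx},\qquad \epsilon=1-\alpha .$$
In the notation of [2], $\alpha=\alpha_R$ and $p=(1+(d-1)\alpha_Z)/d$. The process fidelity is $F=d^{-2}\sum_{x,y}\lambda_{xy}=p/d+(1-1/d)\alpha$, and the average gate error is $d(1-F)/(d+1)$. Since $\alpha\le p\le1$ (see the Supplemental Materials),
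$$(1-2^{-n})\,\epsilon\le 1-F\le\epsilon. \tag{2}$$

*RB of product-basis gates –* Write $\mathbf 0=0^n$, $\mathbf 1=1^n$ and $S=\mathrm{diag}(1,i)$. A *phase layer* is $S^\kappa=S^{\kappa_1}\otimes\dots\otimes S^{\kappa_n}$ with $\kappa$ uniform in $\mathbb Z_4^n$. Its weight is $i^{\kappa_1+\dots+\kappa_n}$. One shot of length $\ell$ runs as follows.

1. Prepare a state $\rho$, ideally $(|\mathbf 0\rangle+|\mathbf 1\rangle)/\sqrt2$, and apply a phase layer.
2. Perform $\ell$ independent steps. In each, draw a uniform ordered pair $x\ne y$ and construct circuits $V$ and $W$ with
$$V|\mathbf 0\rangle=|x\rangle,\quad V|\mathbf 1\rangle=|y\rangle,\quad U|x\rangle=e^{i\varphi_0}W|\mathbf 0\rangle,\quad U|y\rangle=e^{i\varphi_1}W|\mathbf 1\rangle. \tag{3}$$
Apply $V$, $U$, $W^\dagger$ and a fresh phase layer, in that order. Record the additional weight $e^{i(\varphi_1-\varphi_0)}$.
3. Make a measurement with outcome $\pm1$, ideally of $X^{\otimes n}$. The score is the outcome multiplied by all the weights.

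Let $f(\ell)$ be the mean score. We will show that
$$f(\ell)=A\,\alpha^\ell,\qquad A=\langle\mathbf 0|\rho|\mathbf 1\rangle\langle\mathbf 1|O|\mathbf 0\rangle, \tag{4}$$
where $O$ is the difference of the two effects of the actual measurement. SPAM errors change only the amplitude $A$, whose ideal value is $1/2$. As in other forms of RB, keeping $|A|$ large requires the total SPAM error on the $n$ qubits to be moderate.

The procedure has two useful variants. If $U$ is drawn afresh at each step from a gate set with gate-dependent errors $\Lambda_U$, Eq. (4) holds for the mean of the $\Lambda_U$. If one noiseless idle qubit is available, the pairs $(xb,y\bar b)$, with $x$, $y$ and the bit $b$ independent and uniform, give exactly $AF^\ell$. The pairs $(xb,x\bar b)$ give $Ap^\ell$, so both parameters of [2] are accessible.

Three problems remain open. We do not know whether product input states can replace the GHZ state at the same cost. Our bound on the systematic error is weaker for general product-basis gates than for monomial ones, and may not be tight. Finally, leakage and temporal correlations lie outside our model.

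We now construct the circuits in Eq. (3), derive Eq. (4), show that the overhead is optimal, and then allow the auxiliary gates to be noisy. Bit strings are added modulo 2, and $|a|$ is the Hamming weight. We write $M_{xy}=|x\rangle\langle y|$ and $M=M_{\mathbf{01}}$. Proofs omitted here are in the Supplemental Materials.

*Encoding circuits –* Equation (3) fixes only two columns of $V$ and $W$, which is why these circuits can be short.

**Lemma 1.** (a) Let $a=x+y\neq\mathbf 0$. On any connected coupling graph there is a circuit $C_a$ of $n-|a|$ CNOT gates such that $V_{xy}=X^xC_a$ maps $|\mathbf 0\rangle,|\mathbf 1\rangle$ to $|x\rangle,|y\rangle$. With all-to-all coupling, $C_a$ can have depth $\lceil\log_2(n/|a|)\rceil$.

(b) Let $\bigotimes_j|\phi_j\rangle$ and $\bigotimes_j|\psi_j\rangle$ be orthogonal. A circuit of $n-1$ CNOT gates and two single-qubit layers maps $|\mathbf 0\rangle,|\mathbf 1\rangle$ to these two states, up to known phases.

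*Proof.* (a) Start from the string $a$ and repeatedly apply a CNOT from a position holding 1 to a neighbor holding 0. After $n-|a|$ gates the string is $\mathbf 1$. With all-to-all coupling, each layer can double the number of ones. Let $C_a$ be the inverse circuit. It maps $\mathbf 1$ to $a$ and fixes $\mathbf 0$.

(b) Put $o_j=|\langle\phi_j|\psi_j\rangle|^2$ and choose $h$ with $o_h=0$. The first layer $L$ acts trivially on qubit $h$. On qubit $j\ne h$ it sends $|0\rangle,|1\rangle$ to the states $|{\pm v_j}\rangle$ with Bloch vectors $\pm(\sqrt{1-o_j},0,\sqrt{o_j})$. Next apply the fan-out $N_h$, which consists of a CNOT from $h$ to every other qubit. In the two branches, qubit $j$ is now in the states $|v_j\rangle$ and $X|{-v_j}\rangle$, whose squared overlap is $1-\langle v_j|X|v_j\rangle^2=o_j$. Qubit $h$ has overlap $0=o_h$. Two pairs of qubit states with equal squared overlaps are unitarily equivalent up to phases, so one more single-qubit layer completes the circuit. ∎

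We take $V=V_{xy}$. For monomial $U$ we take $W=V_{\pi x,\pi y}$, so that $\varphi_0=\theta(x)$ and $\varphi_1=\theta(y)$. Otherwise $W$ comes from part (b).

*Twirling onto one coherence –* Averaged with its weight, a phase layer is a projection of rank one.

**Lemma 2.** For every operator $B$,
$$\Pi(B):=\mathbb E_\kappa\, i^{\kappa_1+\dots+\kappa_n}S^\kappa BS^{-\kappa}=\langle\mathbf 0|B|\mathbf 1\rangle\,M .$$

*Proof.* The map multiplies $M_{uv}$ by $\prod_j\mathbb E\,i^{\kappa_j(1+u_j-v_j)}$. Since $1+u_j-v_j\in\{0,1,2\}$, the $j$th factor is 1 if $(u_j,v_j)=(0,1)$ and is 0 otherwise. ∎

**Theorem 1.** Let $U$ be a product-basis gate, and let $\Lambda$, $\rho$ and $O$ be arbitrary. With ideal auxiliary gates, Eq. (4) holds for all $\ell\ge0$. Each step uses at most $2n-2$ auxiliary CNOT gates and $O(n)$ single-qubit gates. It is compiled from $U|x\rangle$ and $U|y\rangle$ in $O(n)$ arithmetic operations.

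If $U$ is monomial, all auxiliary gates are Clifford and the gate count holds on every connected coupling graph. With all-to-all coupling, the auxiliary CNOT depth of a step is then at most four, except with probability at most $2e^{-n/8}$.

*Proof.* Let $\mathcal B=\mathbb E\,[e^{i(\varphi_1-\varphi_0)}\,\mathcal W^\dagger\mathcal U\Lambda\mathcal V]$. The steps and the phase layers are independent, so Lemma 2 gives
$$f(\ell)=\mathrm{Tr}\big[O\,(\Pi\mathcal B)^\ell\,\Pi(\rho)\big]=A\mu^\ell,\qquad \mu=\langle\mathbf 0|\mathcal B(M)|\mathbf 1\rangle. \tag{5}$$
By Eq. (3), $\mathcal V(M)=M_{xy}$, $\langle\mathbf 0|W^\dagger U=e^{i\varphi_0}\langle x|$ and $U^\dagger W|\mathbf 1\rangle=e^{-i\varphi_1}|y\rangle$. These phases cancel the weight, and $\mu=\mathbb E\lambda_{xy}=\alpha$. The computation holds for any distribution of gates and pairs, so it also proves the two variants.

The gate counts follow from Lemma 1. For monomial $U$, both $x+y$ and $\pi x+\pi y$ are uniform nonzero strings. By Hoeffding's inequality, each has weight below $n/4$ with probability at most $e^{-n/8}$. Otherwise its circuit has depth at most two. ∎

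Because Eq. (5) has no offset, a ratio estimator of the kind analyzed in [13] applies directly.

**Corollary 1.** Suppose that Eq. (5) holds, that $\ell\geq1$ satisfies $|\mu|^\ell\ge1/4$, and that $0<\gamma\le1$. Average $\lceil1024\,|A|^{-2}\gamma^{-2}\ln(8/\zeta)\rceil$ independent shots at each of the lengths $0$ and $\ell$. With probability at least $1-\zeta$, the estimate $|\hat f(\ell)/\hat f(0)|^{1/\ell}$ is within $\gamma/\ell$ of $|\mu|$.

For small $\epsilon$, choosing $\ell=\Theta(1/\epsilon)$ gives relative error $O(\gamma)$. At fixed $|A|$, the number of shots depends on neither $n$ nor $\epsilon$.

*Optimality of the overhead –* Consider any randomized experiment that prepares a state, applies $U$, a circuit of one- and two-qubit unitary gates, and $U$ again, and then measures. Ancillas are allowed. The score may be any function of the random choices and the outcome that has modulus at most one. This includes the length-two sequences of group-based RB and of our procedure.

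**Theorem 2.** Let $U$ be a tensor product of single-qubit gates, such as $T^{\otimes n}\in G_8$. Suppose that the mean score is $A\alpha^2+B_0$ for every $\Lambda$ near the identity, where $A$ and $B_0$ do not depend on $\Lambda$. Then the middle circuit contains at least $|A|n/22$ two-qubit gates on average. The same holds with $F$ in place of $\alpha$.

*Proof.* Let $\Lambda=\mathcal D_s$ depolarize qubit $j$, multiplying its Bloch vector by $s\in[-1/3,1]$. Then $\lambda_{xy}=s$ if $x_j\ne y_j$, and $\lambda_{xy}=(1+s)/2$ otherwise. Hence
$$\alpha(s)=\tfrac12(1-\tau)+\tfrac12(1+\tau)s,\qquad \tau=\Pr(x_j\ne y_j)=\frac{d}{2(d-1)}\le\frac23 .$$
For $F$, set $\tau=1/2$. The mean score is a polynomial in $s$, so the assumed identity extends to the whole interval.

Let $P_j$ be the probability that a two-qubit gate of the middle circuit touches qubit $j$. When none does, $\mathcal D_s$ commutes with that circuit and with $\mathcal U$. Its two occurrences then combine into $\mathcal D_{s^2}$, so these runs contribute equally at $s=\pm1/3$. Therefore
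$$2P_j\ge|A|\,\big|\alpha(\tfrac13)^2-\alpha(-\tfrac13)^2\big|=|A|\,\frac{1-\tau^2}{3}\ge\frac{5|A|}{27}.$$
The mean number of two-qubit gates is at least $\frac12\sum_jP_j\ge5|A|n/108$. ∎

*Noisy auxiliary gates –* We first keep the auxiliary single-qubit gates ideal, as in [5,9]. Each of the circuits $C_a$, $C_a^\dagger$ and $N_h$ now has its own arbitrary error channel, of process infidelity at most $\eta$. We precede each circuit by a random Pauli layer and follow it by the compensating Pauli layer [14], which turns its error into a Pauli channel of the same infidelity. The derivation of Eq. (5) needs only the phase layers to be ideal, so the decay is still exactly $A\mu^\ell$, with a shifted rate.

As in interleaved RB [15], we remove the shift with a reference experiment, whose rate we call $\mu_0$. For monomial gates the reference is the same procedure with the gate omitted and $W=V$.

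For general product-basis gates the reference is a proxy circuit, in the spirit of [16]. Draw $x\neq y$, and compute $o_j$ and $h$ for the states $U|x\rangle,U|y\rangle$. Draw independent bits $a_j$ with $\Pr(a_j=0)=o_j$, and a uniform string $z$. Then perform the step for the pair $(z,z+a)$ with the gate omitted, taking $W$ from Lemma 1(b) with the same $h$.

**Lemma 3.** If $\epsilon+4\eta\le1$, then
$$\big|\,|\mu_0|-|\mu|-\epsilon\,\big|\le\begin{cases}6\eta\epsilon+8\eta^2&\text{for a monomial gate or an ensemble of them,}\\ 10\eta\sqrt\epsilon+8\eta^2&\text{for a product-basis gate.}\end{cases}$$

By comparison, the systematic error of standard interleaved RB can be of order $\sqrt{\eta\epsilon}$ when the twirling gates have infidelity $\eta$ [17].

The term $8\eta^2$ matters when the target is much better than the auxiliary circuits. For monomial $U$ we suppress it by benchmarking the random monomial gate
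$$U^{(q)}=UP_{q-1}U\cdots P_1U,$$
where the $P_t$ are independent uniform Pauli layers. Let $\epsilon_q$ be the value of $\epsilon$ for this ensemble.

**Lemma 4.** For every monomial $U$ and every channel $\Lambda$, $\ |\epsilon_q-q\epsilon|\le\frac32q(q-1)\epsilon^2$.

**Theorem 3.** Let $U$ be monomial, let $0<\epsilon,\eta\le1/20$, and put $q=\lceil\eta/\epsilon\rceil$. The decay rate $\mu_q$ of $U^{(q)}$ satisfies
$$\left|\frac{|\mu_0|-|\mu_q|}{q}-\epsilon\right|\le16\,\eta\,\epsilon .$$

*Proof.* Since $(q-1)\epsilon\le\eta$, Lemma 4 gives $|\epsilon_q/q-\epsilon|\le1.5\eta\epsilon$. In particular $\epsilon_q\le1.075\,q\epsilon\le0.11$, so Lemma 3 applies to $U^{(q)}$. After division by $q$, its bound is at most $6.45\eta\epsilon+8\eta^2/q\le14.45\eta\epsilon$. Add the two errors. ∎

For small $\eta$ and $\epsilon$, knowing $\eta/\epsilon$ only up to a constant factor changes only the constant 16. Both rates have modulus $1-O(q\epsilon)$ and above $1/2$, by Eq. (S4) below. Corollary 1 with $\ell=\Theta(1/(q\epsilon))$ therefore gives $\epsilon$ to relative error $O(\eta+\gamma)$ from $O(|A|^{-2}\gamma^{-2})$ shots.

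Alternatively, one can use only the lengths $0$ and $1$. For $\eta\le\gamma\le1/20$, apply Theorem 3 with $\gamma$ in place of $\eta$ and estimate both rates to within $\gamma^2$. This gives relative error $O(\gamma)$ from $O(|A|^{-2}\gamma^{-4})$ shots, and successive uses of $U$ are separated only by Pauli layers. Local twirling, as asked for in [4], thus suffices for every monomial gate when $O(n)$ noisy CNOT gates are allowed in preparation and readout.

Finally, we drop the assumption that any gate is ideal. The following result is the analogue for our procedure of Wallman's theorem on gate-dependent noise [18].

**Theorem 4.** Let $V$, $W^\dagger$ and $S^\kappa$ have arbitrary gate-dependent implementations, whose mean diamond-norm distances from the ideal operations sum to at most $\delta$, with $0<\delta\le1/16$. If $\alpha\ge3/4$, there are $A'=A+O(\delta)$ and $\mu$ such that, for all $\ell$,
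$$|f(\ell)-A'\mu^\ell|\le12(4\delta)^\ell,\qquad|\mu-\alpha|\le2\delta .$$

*Conclusion –* Benchmarking a non-Clifford gate does not require a twirling group adapted to that gate. It is enough to prepare two of its columns. This lowers the overhead of CNOT-dihedral RB from $O(n^k)$ to $O(n)$, which is optimal for an exact fidelity decay. It also removes the restriction on phase angles and extends exact RB to reversible arithmetic and Fourier transforms. For monomial targets everything except the target is a stabilizer operation, so at the logical level the test needs no magic states beyond those the target consumes.

---

## Supplemental Materials: Randomized benchmarking of non-Clifford gates with linear overhead

Norms of maps are induced by the trace norm, so channels have norm one. We begin with three bounds on the matrix elements of $\Lambda$.

Let $K_r$ be Kraus operators of $\Lambda$, and let $\Gamma(u'|u)=\sum_r|\langle u'|K_r|u\rangle|^2$ be its classical transition probabilities. The inequality $|z\bar w|\le(|z|^2+|w|^2)/2$ gives
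$$|\langle u'|\Lambda(M_{uv})|v'\rangle|\le\tfrac12\big[\Gamma(u'|u)+\Gamma(v'|v)\big]. \tag{S1}$$
In particular $|\lambda_{xy}|\le(\lambda_{xx}+\lambda_{yy})/2\le1$. Since $\lambda_{yx}=\overline{\lambda_{xy}}$, the number $\alpha$ is real, and $\alpha\le p\le1$. It follows that
$$\sum_{u'\ne u}\Gamma(u'|u)=1-\lambda_{uu},\qquad \mathbb E_u(1-\lambda_{uu})=1-p\le\epsilon. \tag{S2}$$
Next expand $\langle x|K_r|x\rangle=\sum_bk_{rb}(-1)^{b\cdot x}$ and put $\chi_b=\sum_r|k_{rb}|^2$. Then $\mathbb E_x\lambda_{x,x+a}=\sum_b\chi_b(-1)^{a\cdot b}$, with $\chi_{\mathbf 0}=F$ and $\sum_b\chi_b=p$. This average is at least $2F-p\ge2F-1$. By Eq. (2), for every fixed $a$,
$$\mathbb E_x(1-\mathrm{Re}\,\lambda_{x,x+a})\le2\epsilon. \tag{S3}$$

*Proof of Corollary 1.* Put $t=\gamma|A|/16$ and let $N$ be the number of shots at each length. Apply Hoeffding's inequality to the real and imaginary parts of the scores. Both sample means are within $t$ of their expectations, except with probability at most $8e^{-Nt^2/4}\le\zeta$. Their relative errors are then at most $\gamma/16$ and $\gamma/4$. The logarithm of the estimate differs from $\ln|\mu|$ by at most $(\gamma/15+\gamma/3)/\ell=0.4\gamma/\ell$. Finally, $|\mu|\le1$ and $e^{0.4v}-1\le v$ for $0\le v\le1$. ∎

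*Proof of Lemma 3.* We show that there is a real $s\in[0,4\eta]$ with
$$|\mu-(\alpha-s)|\le D+4\eta^2,\qquad|\mu_0-(1-s)|\le4\eta^2. \tag{S4}$$
Here $D=6\eta\epsilon$ in the monomial case and $D=3\eta\epsilon+7\eta\sqrt\epsilon$ in general. In the monomial case $s$ will not depend on the gate, so Eq. (S4) can be averaged over an ensemble. The hypothesis gives $\alpha-s\ge0$ and $\epsilon\le1$. Hence Eq. (S4) also holds for $|\mu|$ and $|\mu_0|$, and subtraction proves the lemma.

Move the error of $V$ past the layer $X^x$. It remains a Pauli channel $\mathcal P$ that depends only on $a=x+y$. Move the error of $W^\dagger$ backwards through the ideal gates, including $U$, and call the resulting channel $\mathcal N$. Then
$$\mu=\mathbb E\,\langle x|\mathcal N\Lambda\mathcal P(M_{xy})|y\rangle,\qquad \|\mathcal P-1\|,\ \|\mathcal N-1\|\le2\eta .$$
Expand
$$\mathcal N\Lambda\mathcal P=\Lambda+\Lambda(\mathcal P-1)+(\mathcal N-1)\Lambda+(\mathcal N-1)\Lambda(\mathcal P-1).$$
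The first term contributes $\alpha$, and the last at most $4\eta^2$ in modulus. We call the middle two the encoder and decoder terms. The reference has the same expansion with $\Lambda=1$.

*Encoder term.* The error $X^eZ^b$ maps $M_{xy}$ to $(-1)^{a\cdot b}M_{x+e,y+e}$. Therefore
$$(\mathcal P-1)(M_{xy})=-s_aM_{xy}+\sum_{e\ne\mathbf 0}c_a(e)M_{x+e,y+e},\qquad 0\le s_a\le2\eta,\quad\sum_{e\neq\mathbf 0}|c_a(e)|\le\eta. \tag{S5}$$
Exchanging $x$ and $y$ fixes $a$ and conjugates $\lambda_{xy}$. So $\mathbb E[s_a\lambda_{xy}]=\mathbb E[s_a\mathrm{Re}\,\lambda_{xy}]$, which is within $2\eta\epsilon$ of $s_V:=\mathbb E s_a$. Given $a$, the strings $x+e$ and $y+e$ are each uniform. By Eqs. (S1) and (S2), the sum over $e$ contributes at most $\eta\epsilon$. The encoder term is thus within $3\eta\epsilon$ of $-s_V$.

*Decoder term, monomial case.* The error just before $W^\dagger$ is a Pauli channel that depends only on $a'=\pi x+\pi y$. Let $s'_{a'}$ and $c'_{a'}(e)$ be its coefficients, defined as in Eq. (S5). The decoder term is the mean of
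$$-s'_{a'}\lambda_{xy}+\sum_{e\neq\mathbf 0}c'_{a'}(e)\,\omega_e\,\langle\pi^{-1}(\pi x+e)|\Lambda(M_{xy})|\pi^{-1}(\pi y+e)\rangle,$$
where the $\omega_e$ are phases. Exchange also fixes $a'$. For $e\neq\mathbf 0$ the two output strings differ from $x$ and $y$ respectively, so Eqs. (S1) and (S2) apply again. The term is therefore within $3\eta\epsilon$ of $-s_W$, where $s_W:=\mathbb E s'_{a'}$. For every $\pi$, including the identity, $a'$ is a uniform nonzero string. Hence the two terms of the reference are exactly $-s_V$ and $-s_W$, and Eq. (S4) holds with $s=s_V+s_W$.

*Decoder term, general case.* Let $J$ be a Stinespring isometry for $\Lambda$. Write $J|x\rangle=|x\rangle|e_x\rangle+|r_x\rangle$ with $(\langle x|\otimes I)|r_x\rangle=0$. Then $\|r_x\|^2=1-\lambda_{xx}$ and $\langle e_y|e_x\rangle=\lambda_{xy}$, so
$$\|\Lambda(M_{xy})-M_{xy}\|_1\le\|r_x\|+\|r_y\|+|1-\lambda_{xy}| .$$
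Since $|1-\lambda_{xy}|^2\le2(1-\mathrm{Re}\,\lambda_{xy})$, Jensen's inequality bounds the mean of the right side by $(2+\sqrt2)\sqrt\epsilon$. Replacing $\Lambda$ by the identity therefore changes the decoder term by at most $7\eta\sqrt\epsilon$.

After this replacement the term equals $-s_W:=\mathbb E\,\nu_h(o)-1$, where
$$\nu_h(o)=\sum_Pp_h(P)\,\langle\mathbf 0|L^\dagger PL|\mathbf 0\rangle\,\langle\mathbf 1|L^\dagger PL|\mathbf 1\rangle\in[1-2\eta,1].$$
Here $p_h$ is the Pauli error distribution of $N_h$, placed next to the layer $L$ of Lemma 1(b). In each summand, qubit $j\ne h$ contributes the factor $1$, $-(1-o_j)$, $0$ or $-o_j$, according as $P$ acts on it by $I$, $X$, $Y$ or $Z$. Thus $\nu_h$ is affine in each $o_j$. The reference replaces the $o_j$ by the independent bits $1-a_j$, which have the same means. Its decoder term is therefore exactly $-s_W$.

It remains to show that the reference string $a$ is a uniform nonzero string, so that the reference encoder term is $-s_V$. Let $x$ and $y$ be independent and uniform, allowing equality for the moment. For any set $H$ of qubits,
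$$\Pr(a_j=0\text{ for all }j\in H)=\mathbb E\prod_{j\in H}o_j=\mathrm{Tr}\,\sigma_H^2=2^{-|H|},$$
where $\sigma_H$ is the reduced state on $H$ of $\mathbb E_xU|x\rangle\langle x|U^\dagger=I/d$. By inclusion and exclusion, $a$ is uniform. Moreover, $a=\mathbf 0$ exactly when $x=y$. Conditioning on $x\ne y$ proves the claim, and Eq. (S4) follows with $s=s_V+s_W$. ∎

*Proof of Lemma 4.* Write $P_t=X^{c_t}Z^{b_t}$. Let $(x_t,y_t)$ be the ideal pair entering the $t$th use of $U$, and put $a_t=x_t+y_t$. Then
$$x_{t+1}=\pi x_t+c_t,\qquad a_{t+1}=\pi x_t+\pi(x_t+a_t).$$
The strings $x_1,\dots,x_q$ are uniform, independent of one another, and independent of $a_1$ and of the $b_t$.

The quantity $1-\epsilon_q$ is the mean matrix element of the noisy sequence between the ideal initial and final pairs, divided by its ideal value. That value contains the sign $(-1)^{b_t\cdot a_{t+1}}$. Averaging over $b_t$ therefore keeps only the operators $M_{uv}$ with $u+v=a_{t+1}$, which are the shifts of the ideal pair by a common string $e_t$. Hence
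$$1-\epsilon_q=\mathbb E\sum_{e_1,\dots,e_{q-1}}\ \prod_{t=1}^qY_t(e_t|e_{t-1}),\qquad e_0=e_q=\mathbf 0,$$
where
$$Y_t(e'|e)=e^{i\theta(y_t)-i\theta(x_t)}\langle\pi x_t+e'|\,\mathcal U\Lambda(M_{x_t+e,\,y_t+e})\,|\pi y_t+e'\rangle .$$

The path on which every $e_t$ is zero contributes $\mathbb E\prod_t\lambda_{x_ty_t}$. For any one $t$, the substitution $x_t\mapsto x_t+a_t$ preserves the distribution and fixes $a_1,\dots,a_q$. It conjugates the $t$th factor and leaves the others unchanged. We may therefore replace each factor by its real part $1-u_t$, where $0\le u_t\le2$. Now use the identity
$$\prod_t(1-u_t)=1-\sum_tu_t+\sum_{s<t}u_su_t\prod_{r<s}(1-u_r).$$
Every pair $(x_t,y_t)$ is uniform, so $\mathbb Eu_t=\epsilon$. By Eq. (S3), the mean of $u_t$ given the earlier pairs is at most $2\epsilon$. Since $|1-u_r|\le1$, this path contributes $1-q\epsilon$ up to an error of at most $2\binom q2\epsilon^2$.

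For the other paths, Eq. (S1) gives
$$|Y_t(e'|e)|\le Q_t(e'|e):=\tfrac12\Big[\Gamma\big(\pi^{-1}(\pi x_t+e')\,\big|\,x_t+e\big)+\Gamma\big(\pi^{-1}(\pi y_t+e')\,\big|\,y_t+e\big)\Big].$$
Each $Q_t$ is a stochastic matrix. Consider the process that starts at $e_0=\mathbf 0$ and, at time $t$, draws $x_t$ and then draws $e_t$ from $Q_t(\cdot|e_{t-1})$. The total contribution of the other paths is bounded in modulus by the probability that this process leaves $\mathbf 0$ at some time $s$ and returns at some later time $t$. Given the past, $x_t$ and $y_t$ are each uniform. By Eq. (S2), leaving $\mathbf 0$ has conditional probability at most $\epsilon$, and so does returning from any $e\ne\mathbf 0$. A union bound over $s<t$ gives $\binom q2\epsilon^2$. The two errors sum to $3\binom q2\epsilon^2$. ∎

In the monomial case, these proofs use only three facts about the pair distribution: $x$ is uniform given $a$, the distribution is invariant under $\pi$, and $1-p\le1-F\le\epsilon$. All three hold for the pairs $(xb,y\bar b)$ of the idle-qubit variant. Theorem 3 therefore holds there too, with $\epsilon=1-F$ exactly.

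*Proof of Theorem 4.* With ideal auxiliary gates, the weighted mean of a step is the map $B\mapsto\beta(B)M$, where $\beta(B)=\langle\mathbf 0|\mathcal B(B)|\mathbf 1\rangle$. Here $\|\beta\|\le1$ and $\beta(M)=\alpha$. By telescoping, the actual weighted mean is $\mathcal T=M\beta+\Delta$ with $\|\Delta\|\le\delta$. Also $\|\mathcal T\|\le1$, and $f(\ell)=\mathrm{Tr}[O\,\mathcal T^\ell(\rho')]$ for an operator $\rho'$ with $\|\rho'\|_1\le1$.

For $|z|>\delta$ put $\mathcal R=(z-\Delta)^{-1}$. The rank-one inversion formula gives
$$(z-\mathcal T)^{-1}=\mathcal R+\frac{z\,\mathcal R(M)\,\beta\mathcal R}{g(z)},\qquad g(z)=z-\alpha-\sum_{j\ge1}z^{-j}\beta(\Delta^jM).$$
The sum has modulus at most $\delta/(|z|-\delta)$, which is at most $1/3$ when $|z|\ge4\delta$. On the circles $|z|=4\delta$ and $|z|=2$ we have $|z-\alpha|\ge1/2$. By Rouché's theorem, $g$ has exactly one zero $\mu$ between them, and that zero is simple.

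This zero satisfies $|\mu-\alpha|\le\delta/(|\mu|-\delta)\le1/3$. Hence $|\mu|-\delta>1/3$, and so $|\mu-\alpha|\le3\delta$. This in turn gives $|\mu|-\delta\ge1/2$ and $|\mu-\alpha|\le2\delta$.

On the inner circle, $\|\mathcal R\|\le1/(3\delta)$ and $|g|\ge1/6$, so
$$\|(z-\mathcal T)^{-1}\|\le\frac1{3\delta}+\frac{24\delta}{9\delta^2}=\frac3\delta .$$
In the formula $\mathcal T^\ell=\frac1{2\pi i}\oint_{|z|=2}z^\ell(z-\mathcal T)^{-1}dz$, move the contour to the inner circle. The residue at $\mu$ contributes $A'\mu^\ell$ to $f(\ell)$, with $A'$ independent of $\ell$. The remaining integral contributes at most $(4\delta)^{\ell+1}\cdot3/\delta=12(4\delta)^\ell$.

Finally, $|f(1)-A\alpha|\le2\delta$ by telescoping, while $|f(1)-A'\mu|\le48\delta$. Since $|\mu-\alpha|\le2\delta$ and $|\mu|\ge5/8$, we obtain $A'=A+O(\delta)$ with an absolute constant. ∎
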